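\documentclass[prd,preprint,amsmath,amssymb]{revtex4}

\newcommand{\vc}[1]{{\boldsymbol{#1}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On the Post-Newtonian Radiation Formula of Quadratic $f(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the energy and angular momentum radiated by an isolated, weakly
self-gravitating perfect fluid in the theory $f(R)=R+aR^2$, through order
$(v/c)^3$ beyond the quadrupole formula. No symmetry of the source is assumed,
and $a>0$ is arbitrary. The result consists of multipole moments, given by
integrals over the matter, and of tail factors, given by elementary functions of
the frequency and the scalar mass. It includes the scalar monopole, which is
silent for circular orbits and has to be known through order $(v/c)^5$. The
monopole radiates at the order of the quadrupole formula, whereas the dipole is
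suppressed by $(v/c)^2$. As an application we obtain all required moments for
binaries of any eccentricity in the range of $a$ in which scalar waves are
emitted, and the monopole power of a slightly eccentric orbit in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A theory of gravity can be confronted with the decay of binary orbits only to the
accuracy with which its radiation formula is known. In General Relativity (GR) the
quadrupole formula has long been supplemented by its first post-Newtonian (1PN)
correction \cite{BD89} and by the tail at 1.5PN order \cite{BD92}, both for
arbitrary slowly moving sources. The same order has been reached in
scalar--tensor theories with a massless scalar \cite{DEF,Lang,BBT,Trestini}; see
also \cite{AK}. Much less is known for the action
\begin{equation}\label{action}
S=\frac{1}{16\pi G}\int (R+aR^2)\sqrt{-g}\,d^4x+S_M ,\qquad a>0,
\end{equation}
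whose scalar mode has the mass $\mu=1/\sqrt{6a}$.

N\"af and Jetzer \cite{NJ} expanded the linearised fields of this theory into
multipoles and proposed leading order corrections to the quadrupole formula; the
linear theory is also treated in \cite{WuHuang}. The emission of a massive scalar
by binaries has been computed at leading order in each multipole, for example in
\cite{KKF,Alsing,Narang}. The most accurate published calculation we know of is
that of Diedrichs, Schmitt and Sagunski \cite{DSS}. It concerns circular orbits
and goes one order beyond dipole radiation, that is, to the order of the
quadrupole formula. Gupta and Sagunski \cite{GS} specialised it to (\ref{action})
and obtained $a\lesssim6.2\cdot10^6\,\mathrm{m}^2$ from neutron star mergers.

In this article we go three powers of $v/c$ further and admit an arbitrary weakly
self-gravitating fluid source. Section II contains the field equations and our
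assumptions. In Section III we compute the source moments, using \cite{BD89} for
the tensor waves. The scalar moments extend those of \cite{BBT} to a massive
field. In Section IV we evaluate the tails, separating near zone and wave zone
contributions in the spirit of \cite{GR10}. The radiation formula is equation
(\ref{power}) in Section V, and Section VI applies it to eccentric binaries. As
usual in this subject, the post-Newtonian expansion is formal. Logarithms are not
displayed in error terms.

Notational conventions: We set $c=1$ and use the signature $(-,+,+,+)$. Angle
brackets around indices denote the symmetric trace--free part, and
$x_{\langle ij\rangle}=x_{\langle i}x_{j\rangle}$. Integrals without a measure
extend over space. A prime on a field means evaluation at $\vc{x}'$, and
$r=|\vc{x}|$, $\vc{y}=\vc{x}-\vc{x}'$, $y=|\vc{y}|$.

\section{The Field Equations}

Let $e^{2\psi}=1+2aR$ and $\tilde g_{\alpha\beta}=e^{2\psi}g_{\alpha\beta}$. The
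action (\ref{action}) is equivalent to \cite{Whitt}
\begin{equation}
S=\frac{1}{16\pi G}\int\Big[\tilde R-6(\tilde\nabla\psi)^2
-\frac32\mu^2\big(1-e^{-2\psi}\big)^2\Big]\sqrt{-\tilde g}\,d^4x
+S_M[e^{-2\psi}\tilde g].
\end{equation}
Thus $\tilde g$ obeys Einstein's equations, with the matter source supplemented by
\begin{equation}\label{Tpsi}
T_\psi^{\alpha\beta}=\frac{3}{4\pi G}\Big[\tilde\nabla^\alpha\psi\tilde\nabla^\beta\psi
-\frac12\tilde g^{\alpha\beta}\big((\tilde\nabla\psi)^2+\mu^2\psi^2\big)\Big]+\cO(\psi^3).
\end{equation}
The two metrics agree at infinity. We put
$h^{\alpha\beta}=\sqrt{-\tilde g}\,\tilde g^{\alpha\beta}-\eta^{\alpha\beta}$ and
$h=\eta_{\alpha\beta}h^{\alpha\beta}$, and impose $\partial_\beta h^{\alpha\beta}=0$.
Then $\square h^{\alpha\beta}=16\pi G\tau^{\alpha\beta}$, where $\square$ is the
flat wave operator and $\tau^{\alpha\beta}$ the conserved energy--momentum complex
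of matter, scalar field and metric. With $\sigma=-\sqrt{-g}\,T$, where $T$ is the
trace of the matter energy--momentum tensor, the scalar equation is
\begin{equation}
\partial_\alpha\big(\sqrt{-\tilde g}\,\tilde g^{\alpha\beta}\partial_\beta\psi\big)
-\frac{\mu^2}{2}\sqrt{-\tilde g}\,\big(e^{-2\psi}-e^{-4\psi}\big)=-\frac{4\pi G}{3}\sigma .
\end{equation}
Up to cubic terms, and by the gauge condition, it reads
\begin{equation}\label{KG}
(\square-\mu^2)\psi=-\frac{4\pi G}{3}\sigma-\partial_\alpha\partial_\beta(h^{\alpha\beta}\psi)
+\mu^2\Big(\frac12h\psi-3\psi^2\Big).
\end{equation}

The source is a perfect fluid of size $d$ and total mass $M$, with rest mass
density $\rho_0$, specific internal energy $\Pi$, pressure $p$ and velocity
$\vc{v}$. Its conserved density is $\rho=\sqrt{-g}\,u^0\rho_0$. We assume
\begin{equation}
v^2,\ \frac{GM}{d},\ \Pi,\ \frac{p}{\rho}=\cO(\ep^2),\qquad
\partial_t=\cO(\ep/d),\qquad \ep\ll1 .
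\end{equation}
There is no incoming radiation, and the origin is the centre of mass. Apart from
the slow drift due to radiation reaction, the motion is taken to be smooth and
multiply periodic, so that every moment has the form
$F(t)=\sum_\omega F_\omega e^{-i\omega t}$. We usually drop the subscript $\omega$.
We exclude the fine-tuned case in which a frequency of the source lies within
$\ep^4\mu$ of $\mu$, and return to it in Section V.

At frequency $\omega>0$ the retarded Green's functions are multiples of
$\mathcal{G}_\kappa(y)=e^{-\kappa y}/y$. For the metric $\kappa=-i\omega$. For the
scalar $\kappa=\sqrt{\mu^2-\omega^2}$, which for $\omega>\mu$ means
\begin{equation}
\kappa=-ik,\qquad k=\sqrt{\omega^2-\mu^2}.
\end{equation}
All nonlinear terms that we have to compute follow from one integral. Combining
the Fourier transforms of two Green's functions with a Feynman parameter gives
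\begin{equation}\label{tri}
\Phi:=\int d^3w\,e^{-i\vc{k}\cdot\vc{w}}\,
\mathcal{G}_{\kappa_1}(|\vc{w}-\vc{x}|)\,\mathcal{G}_{\kappa_2}(|\vc{w}-\vc{x}'|)
=2\pi\int_0^1ds\,e^{-i\vc{k}\cdot\vc{x}_s}\frac{e^{-\Delta y}}{\Delta},
\end{equation}
where
\begin{equation}
\vc{x}_s=(1-s)\vc{x}+s\vc{x}',\qquad
\Delta^2=s\kappa_1^2+(1-s)\kappa_2^2+s(1-s)\vc{k}^2 .
\end{equation}
Here $\Delta>0$ if $\Delta^2>0$, and $\Delta=-i|\Delta|$ otherwise.

\section{The Source Moments}

For any post-Newtonian source, Einstein's equations give the near zone metric
\cite{BD89,Blanchet}
\begin{equation}\label{metric}
\tilde g_{00}=-e^{-2U}+\cO(\ep^6),\qquad \tilde g_{0i}=-4U_i+\cO(\ep^5),\qquad
\tilde g_{ij}=e^{2U}\delta_{ij}+\cO(\ep^4).
\end{equation}
Here $U$ and $U_i$ are the retarded potentials of the components
$\tilde T^{00}+\tilde T^{ii}$ and $\tilde T^{0i}$ of the total source. To the
required order the second is $\rho v_i$. By (\ref{Tpsi}) the first is
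\begin{equation}\label{Sigma}
\Sigma-\frac{3\mu^2}{4\pi G}\psi^2,\qquad
\Sigma:=\rho\Big(1+\frac32v^2+\Pi-U-\psi\Big)+3p .
\end{equation}

We begin with the tensor waves. If the scalar field is expanded in time
derivatives at fixed $\mu$, then (\ref{Tpsi}) is just one more post-Newtonian
source of Einstein's equations. The error of this expansion will be restored in
Section IV. The 1PN quadrupole moment of \cite{BD89} is the integral of
(\ref{Sigma}) against $x_{\langle ij\rangle}$, plus two terms with time
derivatives. In (\ref{Sigma}) it suffices to use
\begin{equation}\label{inst}
U=G\int\frac{\rho'}{y},\qquad \psi=\frac G3\int\frac{\rho'e^{-\mu y}}{y}.
\end{equation}
To integrate $\psi^2x_{\langle ij\rangle}$, we take $\kappa_1=\kappa_2=\mu$ and a
complex null vector $\vc{k}$ in (\ref{tri}). Then $\Delta=\mu$, and the terms of
second order in $\vc{k}$ give
$2\pi\mu^{-1}e^{-\mu y}\int_0^1ds\,(x_s)_{\langle ij\rangle}$. Hence
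\begin{eqnarray}\label{Iij}
I_{ij}&=&\int\Sigma\,x_{\langle ij\rangle}
+\frac1{14}\partial_t^2\int\rho\,r^2x_{\langle ij\rangle}
-\frac{20}{21}\partial_t\int\rho\,v_kx_{\langle ijk\rangle}\nonumber\\
&&{}-\frac{G\mu}{18}\iint\rho\rho'e^{-\mu y}
\big(2x_{\langle ij\rangle}+x_{\langle i}x'_{j\rangle}\big).
\end{eqnarray}
We also need the Newtonian moments
\begin{equation}\label{IJ}
I_{ijk}=\int\rho\,x_{\langle ijk\rangle},\qquad
J_{ij}=\int\rho\,\epsilon_{ab\langle i}x_{j\rangle}x_av_b,\qquad
M_{ij}=\int\rho\,x_ix_j,\qquad I=M_{ii}.
\end{equation}

We turn to the scalar waves. Only frequencies $\omega>\mu$ reach infinity, so in
this sector we may count $\mu=\cO(\ep/d)$. Far away,
$\psi=(G/3)A\,e^{ikr}/r$ up to a logarithmic phase, where $A$ is the Fourier
transform of the source in (\ref{KG}) at the outgoing wave vector $\vc{k}$. We
insert the linear solutions into the quadratic terms. With
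$k_\alpha=(-\omega,\vc{k})$ this gives
\begin{equation}\label{A}
A=\int\sigma\,e^{-i\vc{k}\cdot\vc{x}}
+\frac G\pi\iint\Big[\Big(k_\alpha k_\beta+\frac{\mu^2}{2}\eta_{\alpha\beta}\Big)\tau^{\alpha\beta}
+\frac{\mu^2}{4}\sigma\Big]\sigma'\,\Phi .
\end{equation}
The double integral is summed over pairs of frequencies adding up to $\omega$, and
$\Phi$ contains the corresponding Green's functions. Cubic terms contribute to $A$
at order $M\ep^6$. Since mass and momentum are conserved, the oscillating monopole
and quadrupole parts of $A$ start at order $M\ep^2$, and the dipole and octupole
parts at $M\ep^3$. We therefore need the former through $M\ep^5$ and the latter
through $M\ep^4$. Higher multipoles are negligible.

The first term of (\ref{A}) contains $\sigma=\rho(1+\Pi-3p/\rho_0)/u^0$. By
(\ref{metric}),
\begin{equation}\label{sigma}
\sigma=\rho\Big(1+\Pi-\frac{3p}{\rho_0}\Big)e^{-U-\psi}
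\Big(1-\frac{v^2}{2}-\frac{v^4}{8}-2Uv^2+4U_iv_i\Big)+\cO(\rho\ep^6).
\end{equation}
The terms $\mu^2\psi^2$ in (\ref{Sigma}) and the nonlinear terms in (\ref{KG}) now
change the near zone potentials only at order $\ep^6$. We can thus expand
$\mathcal{G}_\kappa=1/y-\kappa+\kappa^2y/2-\kappa^3y^2/6+\dots$ in the linear
solutions. For the scalar, $\kappa^2$ acts as
\begin{equation}
\cD=\partial_t^2+\mu^2 .
\end{equation}
The even terms, together with the static odd terms, give
\begin{eqnarray}\label{pot}
U&=&G\int\frac{\Sigma'}{y}+\frac G2\partial_t^2\int\rho'y,\qquad
U_i=G\int\frac{\rho'v_i'}{y},\nonumber\\
\psi&=&\frac G3\int\frac{\sigma'}{y}+\frac G6\cD\int\rho'y
-\frac{GM\mu}{3}\Big(1+\frac{\mu^2r^2}{6}\Big).
\end{eqnarray}
A constant of order $\ep^5$ has been dropped, as it causes no radiation at our
accuracy. Static terms odd in $\mu$ are also found in \cite{vG,BHP}. The
oscillating odd terms are uniform in space. Using $\int\Sigma=M+\ddot I/2$, which
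follows from the conservation of $\tau^{\alpha\beta}$, they are
\begin{equation}\label{odd}
\delta U=-\frac{2G}{3}\dddot I,\qquad
\delta\psi=-\frac{G\kappa}{3}\Big(\int\sigma+\frac{\kappa^2}{6}I\Big).
\end{equation}
They are of order $\ep^5$, and we postpone them to Section IV. From now on $\sigma$
means (\ref{sigma}) with the potentials (\ref{pot}), solved by iteration.

In the second term of (\ref{A}) we split
$e^{-\Delta y}=\cosh\Delta y-\sinh\Delta y$. The $\sinh$ part of $\Phi$ is a power
series in the frequencies, hence local in time, and begins with $-2\pi y$. At order
$M\ep^4$ only $\tau^{00}=\sigma=\rho$ contributes, and the result is the monopole
\begin{equation}
-\Big(2\omega^2-\frac{\mu^2}{2}\Big)X,\qquad X:=G\iint\rho\rho'y .
\end{equation}
The terms of order $M\ep^5$ are odd in $\vc{k}$ and can be neglected. The $\cosh$
part will be treated in Section IV.

We write the terms found so far as
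$\sum_\ell(-i)^\ell k_{i_1}\cdots k_{i_\ell}Q_{i_1\dots i_\ell}/\ell!$ with
trace--free moments. The partial wave expansion of the plane wave yields
\begin{eqnarray}\label{Q}
Q&=&\int\sigma+\frac16\cD\int\sigma r^2+\frac1{120}\cD^2\int\rho\,r^4
+\Big(2\partial_t^2+\frac{\mu^2}{2}\Big)X,\nonumber\\
Q_i&=&\int\sigma x_i+\frac1{10}\cD\int\rho\,r^2x_i,\\
Q_{ij}&=&\int\sigma x_{\langle ij\rangle}+\frac1{14}\cD\int\rho\,r^2x_{\langle ij\rangle},
\qquad Q_{ijk}=I_{ijk}.\nonumber
\end{eqnarray}
The 1PN centre of mass condition is $\int\rho\,[1+v^2/2+\Pi-(U+\psi)/2]x_i=0$.
Subtracting it from the dipole, we find
\begin{equation}\label{dip}
Q_i=-\int\Big[\rho v^2+\frac12\rho(U+\psi)+3p\Big]x_i+\frac1{10}\cD\int\rho\,r^2x_i ,
\end{equation}
so that $Q_i=\cO(Md\ep^2)$, as anticipated.

The moments are to be evaluated on the 1PN motion \cite{Clifton,NJ10}, with the
Yukawa potential kept at least through its terms of relative order $\ep^3$. There
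is no dissipative force at that order. Indeed, (\ref{odd}) has no gradient, and
the dipole reaction is reduced by the factor $\ep^2$ in (\ref{dip}).

\section{The Tails}

The $\cosh$ part of $\Phi$ is a power series in $\vc{x}$ and $\vc{x}'$. At order
$M\ep^5$ one of the two sources in (\ref{A}) is the static mass $M$ at the origin.
The other oscillates with frequency $\omega$ and enters through its moments up to
second order. Products of two first moments vanish in the centre of mass frame,
and all other products are smaller. Let the oscillating source be at $\vc{x}$, and
let the static potential be $e^{-\lambda r}/r$. Then $\Phi$ is to be replaced by
\begin{equation}\label{soft}
2\pi\int_0^1\frac{ds}{\Delta}\Big[1-i(1-s)\vc{k}\cdot\vc{x}
+\frac12\Delta^2r^2-\frac12(1-s)^2(\vc{k}\cdot\vc{x})^2\Big],
\qquad \Delta^2=\lambda^2-j\lambda^2s-k^2s^2 .
\end{equation}
There are three cases:
\begin{itemize}
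\item[(0)] A scalar wave in the Newtonian potential: $j=1$ and $\lambda\to0$.
\item[(1)] A scalar wave in the static scalar field: $j=1$ and $\lambda=\mu$.
\item[(2)] A metric wave in the static scalar field: $j=2$ and $\lambda=\mu$.
\end{itemize}
Define $K_n=\int_0^1s^nds/\Delta$, $N=K_0-2K_1+K_2$ and
$\Lambda=\int_0^1\Delta\,ds$. Let $\Delta_1$ be the value of $\Delta$ at $s=1$,
which is $-ik$ for $j=1$ and $-i\omega$ for $j=2$. Integrating the derivatives of
$\Delta$ and $s\Delta$, and writing $\Delta=\Delta^2/\Delta$, we obtain
\begin{eqnarray}\label{rec}
k^2K_1&=&\lambda-\Delta_1-\frac j2\lambda^2K_0,\qquad
2k^2K_2=\lambda^2K_0-\frac{3j}{2}\lambda^2K_1-\Delta_1,\nonumber\\
\Lambda&=&\lambda^2K_0-j\lambda^2K_1-k^2K_2 .
\end{eqnarray}
Setting $\vc{x}=\vc{x}'=0$ in (\ref{tri}) gives
$K_0=(2/k)\arctan[k/(\lambda+\Delta_1)]$, that is,
\begin{equation}\label{K0}
K_0=\frac ik\ln\Big(1-\frac{2ik}{\lambda}\Big)\quad(j=1),\qquad
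K_0=\frac1k\Big(\arctan\frac k\mu+i\ln\frac{\omega+k}{\mu}\Big)\quad(j=2).
\end{equation}

In cases (0) and (1), the integral of (\ref{soft}) against $\sigma$ is $2\pi F$,
where
\begin{equation}
F=K_0\int\sigma+\frac12\big(\Lambda I-Nk_ik_jM_{ij}\big)
=K_0Q+\frac\lambda3I-\frac12Nk_ik_jQ_{ij}.
\end{equation}
In the second step we used $\int\sigma=Q+k^2I/6$ and
$\Lambda-k^2(N-K_0)/3=2\lambda/3$, which follows from (\ref{rec}). With the case
indicated by a superscript, the contributions to (\ref{A}) are
\begin{equation}
A^{(0)}=GM(2\omega^2-\mu^2)F^{(0)},\qquad A^{(1)}=GM\mu^2F^{(1)} .
\end{equation}
In case (2) the conservation of $\tau^{\alpha\beta}$ fixes the moments
\begin{equation}
\int\tau^{00}x_ix_j=M_{ij},\qquad \int\tau^{0(i}x^{j)}=-\frac{i\omega}{2}M_{ij},\qquad
\int\tau^{ij}=-\frac{\omega^2}{2}M_{ij}.
\end{equation}
Inserting them, and reducing the trace with (\ref{rec}), we get
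\begin{eqnarray}
A^{(2)}&=&GM\Big\{\Big(\frac{\mu^2}{2}N-\omega^2K_2\Big)k_ik_jM_{ij}
+\Big[\Big(\omega^2-\frac{\mu^2}{2}\Big)\Lambda-\frac{\omega^2\mu^2}{2}K_0\Big]I\Big\}\nonumber\\
&=&-\frac{GM}{3}(2i\omega^3+\mu^3)I-\frac{GM}{2}\big(2\omega^2K_2-\mu^2N\big)k_ik_jQ_{ij}.
\end{eqnarray}
Finally, the postponed terms (\ref{odd}) change $\int\sigma$ by
\begin{equation}
-M(\delta U+\delta\psi)=\frac{GM}{3}\big(2i\omega^3I-ikQ\big).
\end{equation}
In the sum of these four contributions all terms proportional to $I$ cancel. The
tails therefore only multiply $Q$ by $1+\delta_0$ and $Q_{ij}$ by $1+\delta_2$,
with
\begin{eqnarray}\label{deltaS}
\delta_0&=&GM\Big[(2\omega^2-\mu^2)K_0^{(0)}+\mu^2K_0^{(1)}-\frac{ik}{3}\Big],\nonumber\\
\delta_2&=&GM\Big[(2\omega^2-\mu^2)N^{(0)}+\mu^2N^{(1)}+2\omega^2K_2^{(2)}-\mu^2N^{(2)}\Big].
\end{eqnarray}
As $\lambda\to0$, the imaginary parts of $K_0^{(0)}$ and $N^{(0)}$ diverge like
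$k^{-1}\ln(2k/\lambda)$. This is the logarithmic phase of the outgoing wave, and it
drops out of the flux. Both real parts tend to $\pi/2k$.

It remains to treat the tensor waves, for which $\mu$ is arbitrary. Their amplitude
is the transverse traceless part of $\int\tau^{ij}e^{-i\vc{k}\cdot\vc{x}}$ with
$|\vc{k}|=\omega$. At leading order it equals $-\omega^2I_{ij}/2$. The tail of GR
multiplies its squared modulus by $1+2\pi GM\omega$ \cite{BD92}. We have to add the
error made in Section III by expanding $\psi$ in time derivatives. In the matter
stresses and in the cubic terms, $\psi$ occurs only in corrections of relative order
$\ep^2$, where (\ref{inst}) suffices. This leaves the stress
$(3/4\pi G)\partial_i\psi\partial_j\psi$. We differentiate (\ref{tri}) and drop the
terms proportional to $k_i$, $k_j$ or $\delta_{ij}$. Its contribution is then
\begin{equation}\label{stress}
-\frac G6\iint\sigma\sigma'\,\frac{y_iy_j}{y^3}\int_0^1ds\,e^{-i\vc{k}\cdot\vc{x}_s}\,
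(1+\Delta y)e^{-\Delta y},\qquad
\Delta^2=\mu^2-\big[s\omega_1-(1-s)\omega_2\big]^2 ,
\end{equation}
where $\omega_1+\omega_2=\omega$ are the frequencies of $\sigma$ and $\sigma'$.

The 1PN moment (\ref{Iij}) accounts for the Taylor expansion of
$(1+\Delta y)e^{-\Delta y}$ to first order in $\Delta^2-\mu^2$. The second
derivative of this function with respect to $\Delta^2$ is
$y^3e^{-\Delta y}/4\Delta$. For $\mathrm{Re}\,\Delta\ge0$ it differs from that of
$\Delta^3y^3/3$ by at most $y^4/4$. Uniformly in $\mu$, the Taylor remainder is thus
\begin{equation}
\frac{y^3}{3}\Big[\Delta^3-\mu^3-\frac32\mu(\Delta^2-\mu^2)\Big]+\cO(\ep^4).
\end{equation}
The displayed term is at most of order $\ep^3$, so the exponential in (\ref{stress})
may be set to one. The factor $y_iy_j$ then selects a static mass and an oscillating
second moment, in two equivalent ways. Consequently $I_{ij}$ is multiplied by
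$1+\delta_T$, with
\begin{equation}\label{deltaT}
\delta_T=\frac{2GM}{9\omega^2}\Big[\int_0^1(\mu^2-s^2\omega^2)^{3/2}ds
-\mu^3+\frac{\mu\omega^2}{2}\Big].
\end{equation}

\section{Energy Emission of Isolated Systems}

The power in tensor waves has the same multipole decomposition as in GR
\cite{Thorne}. By (\ref{Tpsi}) the scalar flux is
$-(3/4\pi G)\dot\psi\,\partial_r\psi$. Its time average, integrated over a large
sphere, is
\begin{equation}
\frac{G}{6\pi}\sum_{\omega>\mu}\omega k\oint|A|^2d\Omega ,
\end{equation}
which does not depend on the radius of the sphere. In the angular integral the
squared moment of order $\ell$ acquires the weight
$4\pi k^{2\ell}/[\ell!\,(2\ell+1)!!]$. We thus arrive at our main result, the mean
radiated power
\begin{eqnarray}\label{power}
P&=&2G\sum_{\omega>0}\omega^6\Big\{\frac15\big[1+2\pi GM\omega+2GMb_T\big]|I_{ij}|^2
+\frac{\omega^2}{189}|I_{ijk}|^2+\frac{16}{45}|J_{ij}|^2\Big\}\nonumber\\
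&&{}+\frac{2G}{3}\sum_{\omega>\mu}\omega k\Big\{\big[1+\pi\zeta+2GMb_0\big]|Q|^2
+\frac{k^2}{3}|Q_i|^2\nonumber\\
&&\hspace{2.6cm}{}+\frac{k^4}{30}\big[1+\pi\zeta+2GMb_2\big]|Q_{ij}|^2
+\frac{k^6}{630}|Q_{ijk}|^2\Big\}.
\end{eqnarray}
The error is $\cO(\ep^4)$ relative to the scale $GM^2\ep^6/d^2$ of the quadrupole
formula. The moments are the Fourier coefficients of (\ref{Iij}), (\ref{IJ}) and
(\ref{Q}), and the squared moduli are summed over indices. The tail functions come
from the real parts of (\ref{deltaS}) and (\ref{deltaT}). With $z=\mu/k$,
equations (\ref{rec}) and (\ref{K0}) give
\begin{eqnarray}\label{bS}
\zeta&=&\frac{GM(2\omega^2-\mu^2)}{k},\qquad b_0=\mu z\arctan\frac2z,\\
b_2&=&\mu\Big[z\Big(1+\frac32z^2+\frac38z^4\Big)\arctan\frac2z
+\frac32z^3(1+z^2)\arctan\frac1z-3z^2-\frac94z^4\Big].\nonumber
\end{eqnarray}
With $\xi=\mu/\omega$, equation (\ref{deltaT}) gives
\begin{equation}\label{bT}
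\frac{b_T}{\mu}=\frac19-\frac29\xi^2+
\begin{cases}
\dfrac{\pi}{24}\xi^3, & \xi\le1,\\[2mm]
\dfrac{(5\xi^2-2)\sqrt{\xi^2-1}+3\xi^4\arcsin(1/\xi)}{36\xi}, & \xi\ge1 .
\end{cases}
\end{equation}

A partial wave with azimuthal number $m$ carries axial angular momentum and energy
in the ratio $m/\omega$ \cite{Thorne}. Moreover, the tails act on each moment as a
number. The mean flux of the $i$th component of angular momentum therefore follows
from (\ref{power}) by the replacement
\begin{equation}\label{angmom}
|F_{i_1\dots i_\ell}|^2\;\longrightarrow\;
\frac{\ell}{\omega}\,\epsilon_{iab}\,
\mathrm{Im}\big(F^*_{ai_2\dots i_\ell}F_{bi_2\dots i_\ell}\big)
\end{equation}
in every term.

The leading monopole has a simple form. Let $W=-(2G/3)\iint\rho\rho'/y$ be the
potential energy, including the scalar attraction, and $E_k$ the kinetic energy. At
order $M\ep^2$, the oscillating part of $\int\sigma$ is that of
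$-E_k+2W+\int\rho\Pi-3\int p$. Energy conservation and the virial identity
$\ddot I/2=2E_k+W+3\int p$ reduce this to $2W-\ddot I/2$. Hence
\begin{equation}\label{Qlead}
Q=2W+\frac{2\omega^2+\mu^2}{6}I+\cO(M\ep^3).
\end{equation}
A linearised treatment with a conserved matter tensor misses the term $2W$, which
is as large as the other one. By (\ref{dip}), the dipole enters $P$ only at 1PN
order.

Besides the cancellation of the terms in $I$, there are two checks on the tensor and
quadrupole terms. First, the static scalar field converts scalar waves into tensor
waves and vice versa, and reciprocity requires the two amplitudes to be equal. These
amplitudes are the imaginary parts of $\delta_T$ and of the case (2) terms
$\delta_2^{(2)}$ in $\delta_2$, weighted as in (\ref{power}). The two independent
calculations give, for all $\omega>\mu$,
\begin{equation}
\frac{\omega^6}{5}\,\mathrm{Im}\,\delta_T=\frac{\omega k^5}{90}\,\mathrm{Im}\,\delta_2^{(2)}
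=\frac{GM\omega^4}{180}\Big[(2\omega^2-5\mu^2)k+\frac{3\mu^4}{\omega}\ln\frac{\omega+k}{\mu}\Big].
\end{equation}
Second, for $a\to0$ we have $b_T\simeq\omega^2/60\mu\to0$ and
$\psi\simeq8\pi Ga\rho$. The scalar field then changes (\ref{Sigma}) by
$-16\pi Ga\rho^2$. This is the source of GR with $-4\pi Ga\rho^2$ added to both
energy density and pressure, as one also finds by eliminating $\psi$ from the action.

We comment on the frequencies excluded in Section II. The parameter $\zeta$ grows as
$k\to0$, and the neglected monopole term $k\zeta^2$ is $\cO(\ep^4\mu)$ only for
$k\gtrsim\ep^2\mu$. This is the reason for the exclusion. Closer to the threshold
the Newtonian potential has to be iterated, as in \cite{AF}. For a strictly
stationary frequency above $\mu$, this replaces $1+\pi\zeta$ in the monopole term by
the Sommerfeld factor $2\pi\zeta/(1-e^{-2\pi\zeta})$. Just below $\mu$ lie the bound
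states of the scalar field, whose excitation we do not treat.

\section{Applications}

Consider two bodies with $\mu d=\cO(\ep)$, so that scalar waves can be emitted.
Following Eardley \cite{Eardley}, we represent them by point masses
$m_A(1-q_A\bar\psi+q_A'\bar\psi^2/2)$ moving in the metric $\tilde g$. Here
$\bar\psi=\psi+GM\mu/3$, so the constant in (\ref{pot}) is absorbed in the masses. A
body with binding energy $W_A$ has $q_A=1+2W_A/m_A$ and $q_A'=1+\cO(W_A/m_A)$. We
count $W_A/m_A$ as $\cO(\ep^2)$ and therefore keep it in the leading terms only. In
this section $\vc{x}=r\vc{n}$ and $\vc{v}$ are the relative position and velocity,
and
\begin{equation}
\nu=\frac{m_1m_2}{M^2},\qquad \delta=\frac{m_1-m_2}{M},\qquad
G_*=G\Big(1+\frac{q_1q_2}{3}\Big),\qquad u=\frac{G_*M}{r}.
\end{equation}
The relative Lagrangian is that of the parametrised post-Newtonian formalism with
$\gamma=1/2$, $\beta=1$ \cite{Will,DEF}, plus the terms of (\ref{pot}) that depend on
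$\mu$:
\begin{equation}\label{Lag}
\frac{\mathcal{L}}{\nu M}=\frac{v^2}{2}+u+\frac{1-3\nu}{8}v^4
+\frac u2\big[(2+\nu)v^2+\nu\dot r^2-u\big]+V,\qquad
V=u\Big(\frac{\mu^2r^2}{8}-\frac{\mu^3r^3}{24}\Big).
\end{equation}

For $q_A=q'_A=1$, and with singular self-fields discarded, (\ref{pot}) gives at the
position $\vc{x}_1$ of the first body
\begin{equation}
U+\bar\psi=\frac{G_*m_2}{r}\Big[1+\frac32v_2^2-\frac12(\vc{n}\cdot\vc{v}_2)^2
-\frac{3G_*m_1}{2r}+\frac{\mu^2r^2}{8}\Big]-\frac{G_*M\mu^3}{24}\vc{x}_1^2 .
\end{equation}
At leading order $U=3\bar\psi$ and $X=\frac32\nu Mur^2$. For general $q_A$, $q_A'$
the leading weight of a body in $\sigma$ is $m_A(q_A-q'_A\bar\psi)(1-v_A^2/2-U)$. We
insert these expressions into (\ref{sigma}), (\ref{Q}) and (\ref{dip}). The 1PN shift
of the centre of mass cancels in $Q$ and $Q_{ij}$. With the abbreviations
\begin{eqnarray}
\bar q&=&\frac{m_2q_1+m_1q_2}{M},\qquad
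\chi=\frac{G}{6G_*}\big[3(q_1+q_2)+q_1q_2'+q_2q_1'\big],\nonumber\\
B&=&\bar q-\frac{1-3\nu}{2}v^2-(1-2\nu)u,
\end{eqnarray}
the result is, up to a constant in $Q$,
\begin{eqnarray}\label{Qbin}
\frac{Q}{\nu M}&=&-\frac{\bar q}{2}v^2-2\chi u+\frac16\cD(Br^2)-\frac{1-3\nu}{8}v^4
+u\Big[2u-\Big(\frac52+\nu\Big)v^2+\frac{1-2\nu}{2}\dot r^2\Big]\nonumber\\
&&{}+\frac{1-3\nu}{120}\cD^2r^4+3G_*M\ddot r+u\Big(\frac{\mu^2r^2}{2}+\frac{\mu^3r^3}{24}\Big),\\
\frac{Q_i}{\nu M}&=&\Big[q_1-q_2+\delta\Big(v^2+\frac u2\Big)\Big]x_i-\frac{\delta}{10}\cD(r^2x_i),\\
\frac{Q_{ij}}{\nu M}&=&B\,x_{\langle ij\rangle}+\frac{1-3\nu}{14}\cD\big(r^2x_{\langle ij\rangle}\big).
\end{eqnarray}
The last term of (\ref{Iij}) reduces to $-(GM\mu/9)M_{\langle ij\rangle}$. The other
terms take their form in GR \cite{Blanchet} with $G$ replaced by $G_*$, so that
\begin{eqnarray}\label{Ibin}
\frac{I_{ij}}{\nu M}&=&\Big[1-\frac{GM\mu}{9}+\frac{29}{42}(1-3\nu)v^2-\frac{5-8\nu}{7}u\Big]x_{\langle ij\rangle}\nonumber\\
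&&{}+(1-3\nu)\Big[\frac{11}{21}r^2v_{\langle i}v_{j\rangle}-\frac47r\dot r\,x_{\langle i}v_{j\rangle}\Big].
\end{eqnarray}
The remaining moments are $I_{ijk}=Q_{ijk}=-\nu M\delta\,x_{\langle ijk\rangle}$ and
$J_{ij}=-\nu M\delta\,\epsilon_{ab\langle i}x_{j\rangle}x_av_b$. The motion
(\ref{Lag}) is integrable, and each Fourier coefficient is an integral over one radial
period. Equations (\ref{power}), (\ref{angmom}) and (\ref{Qbin})--(\ref{Ibin}) thus
determine both fluxes through 1.5PN order for any eccentricity. In the rest of this
section we set $q_A=q_A'=1$.

At leading order the orbit is a Kepler ellipse with semi-major axis $d$, eccentricity
$e$ and mean motion $\Omega$. Here $W=\omega^2I/2$, so (\ref{Qlead}) gives
$Q=(8\omega^2+\mu^2)I/6$. At $\omega=n\Omega$ one has $I=-2\nu Md^2J_n(ne)/n^2$, with
$J_n$ the Bessel function. Let $w_n=\sqrt{1-\mu^2/n^2\Omega^2}$ if $n\Omega>\mu$, and
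$w_n=0$ otherwise. In terms of the function $g(n,e)$ of Peters and Mathews \cite{PM},
\begin{equation}\label{kepler}
P=\frac{32}{5}G\nu^2M^2d^4\Omega^6\sum_{n\ge1}\Big[g(n,e)\Big(1+\frac{w_n^5}{18}\Big)
+\frac{5}{432}\,w_n(9-w_n^2)^2\,n^2J_n^2(ne)\Big].
\end{equation}
For $\mu=0$ this is the orbital average of
$\frac{8}{15}G_*(\nu Mu/r)^2\big(\frac{19}{2}v^2-\frac{43}{8}\dot r^2\big)$, in
agreement with Brans--Dicke theory at vanishing coupling parameter \cite{Will}.

For small eccentricity the monopole power can be given explicitly to the full order.
We use units with $G_*M=1$. Let $E$ and $L$ be the energy and angular momentum per
reduced mass. From (\ref{Lag}),
\begin{eqnarray}\label{radial}
v^2&=&2E-3(1-3\nu)E^2+\big[2-(10-14\nu)E\big]u-(8-5\nu)u^2+\nu L^2u^3+2V,\nonumber\\
\dot r^2&=&v^2-L^2u^2\big[1-2(1-3\nu)E-(6-4\nu)u\big].
\end{eqnarray}
Let $\omega$ be the radial frequency, $\theta=(G_*M\omega)^{2/3}$ and $\xi=\mu/\omega<1$.
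Let $E_r$ be the energy of the binary in excess of the circular orbit with the same
angular momentum. Expanding $\dot r^2$ about its maximum, we find
$r=r_0-r_1\cos\omega t$ with
\begin{equation}
r_0=\frac1\theta\Big[1-\Big(\frac{13}{6}-\frac\nu3+\frac{\xi^2}{8}\Big)\theta
+\frac{\xi^3}{9}\theta^{3/2}\Big],\qquad
r_1=\frac1\omega\sqrt{\frac{2E_r}{\nu M}}\Big(1-\frac{5+\nu}{4}\theta\Big).
\end{equation}
To first order in $r_1$, the Fourier coefficient of (\ref{Qbin}) is $-r_1/2$ times its
derivative with respect to $r$, taken at fixed $E$ and $L$ and with
$\partial_t^2\to-\omega^2$. At $r_0$ we have $d\dot r^2/dr=0$ and
$dv^2/dr=-u^2[2-(11-6\nu)\theta]+2\,dV/dr$. Collecting terms, we obtain the monopole
power to first order in $E_r$,
\begin{equation}\label{mono}
P_0=\frac\nu4\,k\,\theta^{5/2}\,C^2\,\big[1+\pi\zeta+2GMb_0\big]\,E_r ,
\end{equation}
where
\begin{eqnarray}
C&=&\frac{8+\xi^2}{3}+\theta\Big[\frac{274}{45}-\frac{37}{180}\xi^2-\frac{\xi^4}{120}
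+\nu\Big(\frac{58}{45}+\frac{101}{180}\xi^2-\frac{\xi^4}{10}\Big)\Big]\nonumber\\
&&{}-\theta^{3/2}\,\frac{\xi^3(29-2\xi^2)}{54}+\cO(\theta^2).
\end{eqnarray}
Equation (\ref{mono}) involves only gauge invariant quantities and holds in any units.
Its leading term agrees with (\ref{kepler}), since $E_r=\nu M\theta e^2/2$. By
(\ref{angmom}) the monopole carries no angular momentum, so this power is drawn
entirely from the radial oscillation.

Our result bears on the limit $a\lesssim1.7\cdot10^{17}\,\mathrm{m}^2$ of \cite{NJ},
which was inferred from dipole radiation. The two unequal masses were placed there at
equal distances from the origin. The resulting dipole is a revolution of the centre of
mass, and it is absent from (\ref{dip}). Moreover, that value of $a$ gives
$1/\mu\approx10^9\,\mathrm{m}$, while the double pulsar has
$1/\Omega\approx4\cdot10^{11}\,\mathrm{m}$. Its orbital frequency thus lies far below
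the threshold, and no dipole wave of this frequency propagates. At such values of $a$
the power differs from that of GR through the Yukawa force and the corrections
(\ref{Iij}) and (\ref{bT}).

\section{Conclusion}

We have obtained the radiation formula of quadratic $f(R)$ gravity through 1.5PN order,
for general fluid sources and every scalar mass, in the form (\ref{power}) and
(\ref{angmom}). To our knowledge, published results for this theory are either
linearised or confined to binaries at the order of the quadrupole formula. The step to
general sources rests on the monopole moment (\ref{Q}), which includes the
self-interaction of the fields, and on the fact that all its tail terms combine into
one factor.

The derivation requires weak self-gravity, so neutron stars are described only to the
extent that their binding energy is small, and black holes not at all. For strongly
self-gravitating bodies the dipole is enhanced, and the same accuracy would require the
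2PN equations of motion with a massive scalar. We have not derived a new observational
limit on $a$. It would be interesting to see how the terms found here affect the
analysis of \cite{GS}, whose scalar corrections stop at the order of the quadrupole
formula.

\end{document}
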